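\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\A{\mathbf{A}}
\def\kk{\mathbf{k}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\sE{\mathsf{E}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\dv{\operatorname{div}}

\title[The asymptotic bifurcation set]{The set of points of bifurcation from infinity for Schr\"odinger equations on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

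\begin{document}

\begin{abstract}
We determine the set of points of bifurcation from infinity for the equation $-\Delta u+V(x)u=\lambda u+f(u)$ on $\R^N$, $N\geq2$. Here $V$ is a Kato--Rellich potential with power decay, subject to no sign, symmetry or smallness condition, and $f$ is any odd $C^{1,\alpha}$ function which is sublinear at infinity. Two explicit numbers $\lambda_*\leq\lambda^*$, depending only on $f$, govern the answer. Below $\lambda_*$ the bifurcation points are exactly the eigenvalues of $-\Delta+V$, every number between $\lambda_*$ and $\lambda^*$ is a bifurcation point, and there are none above $\lambda^*$. In the middle range we use the Conley index to construct large rigid frames of possibly degenerate solitons, in equilibrium in the field of the potential.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\geq2$. This paper concerns the problem
\begin{equation}\label{main}
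\left\{\begin{array}{l}
-\Delta u+V(x)u=\lambda u+f(u),\quad x\in\R^N,\ \lambda\in\R,\\
u\in H^1(\R^N),
\end{array}\right.
\end{equation}
with $f(s)/s\to0$ as $|s|\to\infty$. Our aim is to find all parameters near which its solutions are unbounded.

\begin{definition}
A number $\lambda_0$ is a \emph{point of bifurcation from infinity} if \eqref{main} has solutions $(\lambda_n,u_n)$ with $\lambda_n\to\lambda_0$ and $\|u_n\|_{H^1}\to\infty$. These points form a closed set, denoted by $\cB$.
\end{definition}

On a bounded domain such points are eigenvalues of the linear part, and their theory goes back to Krasnoselskii \cite{Kras}, Rabinowitz \cite{Rab} and Toland \cite{Toland}. On $\R^N$ a function of large norm need not take large values, so $f(u)$ is not a small perturbation of the hamiltonian
$$\A:=-\Delta+V(x).$$
Stuart \cite{Stuart} proved bifurcation at eigenvalues of odd multiplicity whose distance to the essential spectrum is large compared with the Lipschitz constant of $f$. He also gave examples of a simple eigenvalue outside $\cB$, and of a point of $\cB$ which is not an eigenvalue. Kryszewski and Szulkin \cite{KS} improved the distance condition and treated even multiplicities under resonance conditions. \'Cwiszewski and Kryszewski \cite{CK}, whose work is our starting point, allowed singular potentials and dispensed with the distance condition for nonlinearities $f(x,u)$ dominated by a function in $L^2$. See also \cite{Genoud,LW}. These results give sufficient conditions at isolated eigenvalues. They leave open which eigenvalues belong to $\cB$ for a given $f$, which other points do, and what happens in the essential spectrum.

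Our standing assumptions on the potential are
\begin{align}
&V=V_\infty+V_0,\qquad V_\infty\in C^1(\R^N),\quad V_0\in L^p(\R^N),\quad 2\leq p<\infty,\ p>N/2,\label{V1}\\
&|V_\infty(x)|+|x|\,|\nabla V_\infty(x)|+|x|\,|V_0(x)|\to0\quad\text{as }|x|\to\infty.\label{V2}
\end{align}
Then $\A$ is self-adjoint on $H^2(\R^N)$, with essential spectrum $[0,\infty)$. On the nonlinearity we assume only that
\begin{equation}\label{f}
f\in C^{1,\alpha}_{loc}(\R)\text{ for some }\alpha\in(0,1],\qquad f\text{ is odd},\qquad \lim_{|s|\to\infty}f(s)/s=0.
\end{equation}
We say that $V$ has \emph{power decay} if $V_\infty\in C^3$ and there are $m,c,C>0$ such that, for large $|x|$ and $r$,
\begin{equation}\label{D}
|D^kV_\infty(x)|\leq C|x|^{-m-k}\ \ (0\leq k\leq3),\qquad
\max_{|x|=r}|V_\infty|\geq cr^{-m},\qquad V_0(x)=o(|x|^{-m-1}).
\end{equation}

\begin{remark}
Every nonzero Coulomb type potential $\sum_{i=1}^kc_i|x-x_i|^{-\gamma}$, with $c_i\in\R$ and $0<\gamma<\min\{2,N/2\}$, satisfies \eqref{V1}, \eqref{V2} and \eqref{D}. The number $-m$ is the degree of the first nonzero term of its multipole expansion. In general the tail of $V$ may change sign, and need not be asymptotically radial or homogeneous.
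\end{remark}

Let $F(s):=\int_0^sf(t)\,dt$ and
$$\lambda_*:=-\sup_{s\neq0}\frac{2F(s)}{s^2},\qquad \lambda^*:=-f'(0).$$
Clearly $-\infty<\lambda_*\leq\min\{0,\lambda^*\}$. We can now state the main result.

\begin{theorem}\label{T}
Assume \eqref{V1}, \eqref{V2} and \eqref{f}.
\begin{enumerate}
\item[(i)] A number $\lambda_0<\lambda_*$ belongs to $\cB$ if and only if it is an eigenvalue of $\A$.
\item[(ii)] If $V$ has power decay, then $(\lambda_*,\lambda^*)\subset\cB$.
\item[(iii)] No number $\lambda_0>\lambda^*$ belongs to $\cB$.
\end{enumerate}
Consequently, if $V$ has power decay and $\lambda_*<\lambda^*$, then
\begin{equation}\label{formula}
\cB=\big(\sigma(\A)\cap(-\infty,\lambda_*)\big)\cup[\lambda_*,\lambda^*].
\end{equation}
\end{theorem}

\begin{remark}
(1) For potentials with power decay, an eigenvalue $\lambda_0\neq-f'(0)$ is a bifurcation point \emph{if and only if} $\lambda_0+f'(0)<0$. The multiplicity of $\lambda_0$, the Lipschitz constant of $f$ and the resonance conditions of \cite{Stuart,KS,CK} play no role. For $f(s)=-\arctan s$ the interval in \eqref{formula} is $[0,1]$, which lies in the essential spectrum. For $f(s)=s^3/(1+s^4)$ it is $[\lambda_*,0]$ with $\lambda_*<0$, so $\cB$ contains whole intervals of the resolvent set. The cited papers allow $f$ to depend on $x$ and do not require it to be odd, so Theorem \ref{T} does not contain their results.

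(2) The main part of the theorem is (ii). We prove that for all but countably many $\lambda\in(\lambda_*,\lambda^*)$ the solutions with this \emph{fixed} $\lambda$ are unbounded in $L^2$. The solutions we construct stay bounded in $L^\infty$. The interval $(\lambda_*,\lambda^*)$ is the range in which Berestycki and Lions \cite{BL} (see \cite{BGK} for $N=2$) found infinitely many radial solutions when $V=0$. For nonconstant potentials, infinitely many solutions are known for power nonlinearities when the tail is attractive and monotone \cite{CDS}, or repulsive and either small \cite{CPS} or asymptotically radial \cite{WY,dPWY,MP,HLWW}. Here there is no such condition on $V$. Moreover, we do not assume that the ground state of the limit equation is unique or nondegenerate.

(3) In the proof of (ii), a chain of solitons of equal sign acts as a cable, and a chain with alternating signs as a strut. This idea is due to Malchiodi \cite{Mal}, Musso, Pacard and Wei \cite{MPW}, and Ao, Musso, Pacard and Wei \cite{AMPW}, who treated $V=0$ and nondegenerate solitons. For $N=2$ the double polygon of Lemma \ref{base} is the configuration of \cite{MPW}. Rigidity produced by a self-stress is a classical theme, see \cite{CW}. We show that rigid frames of chains can carry any prescribed distribution of mass, and that they remain rigid when the shapes of the solitons are not known. We then choose the distribution so that the frame has a nondegenerate equilibrium in the field of $V$. Parts (i) and (iii) use classical tools: a minimax argument and identities of Pohozaev type.

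(4) If $\lambda_*=\lambda^*$, the theorem determines $\cB$ except for this one point, at which both alternatives occur (take $f=0$ and $V=\pm|x|^{-1}$ in $\R^3$). We do not know whether (ii) holds without \eqref{D}.
\end{remark}

Problem \eqref{main} describes standing waves in a saturable medium. Consider
\begin{equation}\label{nls}
i\psi_t=-\Delta\psi+V(x)\psi-n(|\psi|^2)\psi,
\end{equation}
where $n\in C^2([0,\infty))$, $n(0)=0$ and $n(t)\to n_\infty\in\R$ as $t\to\infty$. Put $\bar n:=\sup_{t>0}t^{-1}\int_0^tn(s)\,ds$.

\begin{theorem}
Assume \eqref{V1}, \eqref{D} and $\bar n>0$. Equation \eqref{nls} has standing waves $e^{-i\omega_kt}u_k(x)$ with real $u_k\in H^1$, $\|u_k\|_{L^2}\to\infty$ and $\omega_k\to\omega$ if and only if either $\omega\in[-\bar n,0]$, or $\omega<-\bar n$ and $\omega+n_\infty\in\sigma(\A)$.
\end{theorem}

\begin{proof}
Apply \eqref{formula} with $f(s)=(n(s^2)-n_\infty)s$ and $\lambda=\omega+n_\infty$. Then $\lambda_*=n_\infty-\bar n$ and $\lambda^*=n_\infty$. The $L^2$ and $H^1$ norms of the solutions are comparable by Lemma \ref{tight}.
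\end{proof}

Section 2 contains notation and a critical point theorem based on the Conley index. In Section 3 we prepare the solitons, the finite-dimensional reduction and the frames. Section 4 establishes the necessary conditions for bifurcation, and Section 5 the sufficient ones.

\section{Preliminaries}

Function spaces and integrals refer to $\R^N$ unless a domain is shown. By \eqref{V1} and \eqref{V2}, the form $\int Vu^2$ is weakly continuous on $H^1$ and bounded by $\frac12\|\nabla u\|_{L^2}^2+C\|u\|_{L^2}^2$. A solution of \eqref{main} lies in $H^2$ and satisfies $|u(x)|\leq C\|u\|_{L^2(B(x,1))}$.

Let $\sE$ be the group of orientation preserving rigid motions of $\R^N$, with a right invariant metric. Its Lie algebra consists of the \emph{Killing fields} $X(x)=Bx+a$, with $B$ skew-symmetric. We write $XW:=X\cdot\nabla W$.

Let $G$ be the decaying radial fundamental solution of $-\Delta+1$, and define $r(s)$ by $|G'(r(s))|=e^{-s}$. The asymptotics of Bessel functions give
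\begin{equation}\label{r}
r(s)=s+O(\log s),\qquad r'(s)=1+O(s^{-1}),\qquad r''(s)=O(s^{-2})\qquad(s\to\infty).
\end{equation}

\subsection{The stress tensor}
For $u\in H^2\cap L^\infty$ put
$$T(u):=\Big(\tfrac12|\nabla u|^2+\tfrac12(V_\infty-\lambda)u^2-F(u)\Big)\mathrm{Id}-\nabla u\otimes\nabla u,\qquad
\kk(u):=\tfrac12u^2\nabla V_\infty-V_0u\nabla u.$$
Then $T(u)\in W^{1,1}$, $(1+|x|)\kk(u)\in L^1$, and
\begin{equation}\label{div}
\big(-\Delta u+Vu-\lambda u-f(u)\big)\nabla u=\dv T(u)-\kk(u).
\end{equation}
By a cut-off argument, \eqref{div} may be tested with any Lipschitz vector field.

\subsection{The Conley index}
We use the index of finite-dimensional flows \cite{Conley}. It is invariant under continuation, it is multiplicative for products, and it is trivial for the empty invariant set.

Let $\Phi$ be a $C^2$ function on an open subset of $\sE$. Let $\sE_0$ be a compact nondegenerate critical manifold on which $\Phi$ is constant. A small compact neighborhood $D$ of $\sE_0$ isolates it for the flow of $-\nabla\Phi$. The index is the Thom space of the negative normal bundle, so it has nonzero reduced homology with $\mathbb Z_2$ coefficients. By the Arzel\`a--Ascoli theorem there is $\eps_0=\eps_0(\Phi,D)>0$ such that no curve $g\colon\R\to D$ with $|\dot g+\nabla\Phi(g)|\leq\eps_0$ meets $\partial D$.

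\begin{proposition}\label{conley}
Let $(\cZ,\|\cdot\|)$ be a finite-dimensional normed space and let $Q=[\tau_-,\tau_+]^n$. For $\tau$ near $Q$ let a point $\zeta(\tau)\in\cZ$, a scalar product $\la\cdot,\cdot\ra_\tau$ on $\cZ$ and a linear involution $J_\tau$ of $\cZ$ be given, all of class $C^1$ in $\tau$. Let $\cE=\cE(\zeta,\tau,g)$ be of class $C^2$ near
$$\cN:=\{(\zeta(\tau)+z,\tau,g)\mid\|z\|\leq\rho,\ \tau\in Q,\ g\in D\}.$$
Suppose that on $\cN$, with $\nabla_\zeta$ taken with respect to $\la\cdot,\cdot\ra_\tau$,
\begin{enumerate}
\item[(a)] $(1+\|J_\tau\|)\,\|\nabla_\zeta\cE-J_\tau z\|<\rho$;
\item[(b)] $\pm\partial_{\tau_j}\cE>0$ whenever $\tau_j=\tau_\pm$;
\item[(c)] $|\kappa\nabla_g\cE-\nabla\Phi(g)|<\eps_0$ for some constant $\kappa>0$.
\end{enumerate}
Then $\cE$ has a critical point in $\cN$.
\end{proposition}

\begin{proof}
The inequalities are strict. Hence, after decreasing $\rho$ slightly, we may assume that $\zeta(\cdot)$ is smooth. For small $\eta>0$ consider the gradient field $-(\nabla_\zeta\cE,\eta\nabla_\tau\cE,\kappa\nabla_g\cE)$. In the coordinates $(z,\tau,g)$, deform it linearly to
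$$-\big(J_\tau z,\ \eta(\tau-\tau^0),\ \nabla\Phi(g)\big),$$
where $\tau^0$ is the center of $Q$. Then replace $J_\tau$ by $J_{\tau^0+t(\tau-\tau^0)}$ and let $t$ go from $1$ to $0$.

Take a full trajectory in $\cN$ of one of these fields. By (b) it does not meet $\{\tau\in\partial Q\}$, and by (c) it does not meet $\{g\in\partial D\}$. Suppose that there are such trajectories with $\|z(0)\|=\rho$ for a sequence $\eta\to0$. In the limit $\tau$ is constant, and we get a bounded solution of $\dot z=-Jz+R(t)$ with $\|z(0)\|=\rho$. Here $J$ is a fixed involution and $(1+\|J\|)\sup\|R\|<\rho$. Variation of constants on the ranges of $\frac12(\mathrm{Id}\pm J)$ gives $\|z(0)\|\leq(1+\|J\|)\sup\|R\|$, a contradiction.

So for small $\eta$ the set $\cN$ is isolating throughout the deformation. The final flow is a product, and its index is a suspension of the index of $\sE_0$. It is therefore nontrivial. Thus the gradient flow has a full trajectory in $\cN$, and hence an equilibrium there.
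\end{proof}

\section{Solitons and stiff frames}

\subsection{Least action solutions}
For $\lambda\in(\lambda_*,\lambda^*)$ let
$$\cP_\lambda(u):=\int\Big(\frac\lambda2u^2+F(u)\Big),\qquad I_\lambda(u):=\frac12\|\nabla u\|_{L^2}^2-\cP_\lambda(u).$$
We have $\lambda+f'(0)<0$, and $\lambda s^2+2F(s)>0$ for some $s$. Under these conditions the following facts about the equation $-\Delta U=\lambda U+f(U)$ are known. The least action of a nontrivial solution equals
\begin{equation}\label{j}
j(\lambda)=\inf\{I_\lambda(u)\mid u\in H^1\setminus\{0\},\ (N-2)\|\nabla u\|_{L^2}^2=2N\cP_\lambda(u)\},
\end{equation}
and the set $\cS_\lambda$ of positive radial solutions with this action is nonempty \cite{BL,BGK,JT}. This set is compact in $H^1$ and has a uniform exponentially decaying bound \cite{BJ,BJT}. By elliptic regularity it is compact in $H^2\cap W^{2,p}$. Its elements satisfy $U'(|x|)<0$ for $x\neq0$ \cite{GNN}.

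By \eqref{j}, and by dilation if $N\geq3$, each $U\in\cS_\lambda$ satisfies
\begin{equation}\label{constr}
I_\lambda(u)\geq I_\lambda(U)\quad\text{whenever }u\neq0\text{ and }\cP_\lambda(u)=\cP_\lambda(U).
\end{equation}

\begin{lemma}\label{mass}
For all but countably many $\lambda\in(\lambda_*,\lambda^*)$, the elements of $\cS_\lambda$ have the same $L^2$ norm.
\end{lemma}

\begin{proof}
The derivative of the constraint in \eqref{j} at $U\in\cS_\lambda$ is $4\Delta U\neq0$. Hence there is a $C^1$ curve $\lambda'\mapsto u_{\lambda'}$ through $U$ which satisfies the constraint for $\lambda'$ near $\lambda$. Since $I_\lambda'(U)=0$,
$$j(\lambda')\leq j(\lambda)-\tfrac12\|U\|_{L^2}^2(\lambda'-\lambda)+o(\lambda'-\lambda).$$
If two different norms occur, then $\lambda$ is a strict local maximum point of $j(\lambda')+q\lambda'$ for some rational $q$. Any real function has only countably many such points.
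\end{proof}

Call $\lambda\in(\lambda_*,\lambda^*)$ \emph{regular} if it has the property in Lemma \ref{mass} and $\lambda-\lambda^*\notin\sigma(\A)$. All but countably many $\lambda$ in this interval are regular. Fix one of them. After a dilation of $x$, which preserves the assumptions on $V$, problem \eqref{main} becomes
\begin{equation}\label{norm}
-\Delta u+u+Vu=h(u),\qquad h(s):=\frac{f(s)-f'(0)s}{\lambda^*-\lambda},
\end{equation}
where $h'(0)=0$ and $-\Delta+1+V$ is invertible. In the rest of this section and in Subsection \ref{window} we work with \eqref{norm}. Thus $T$, $I$, $\cP$ and $\cS$ are formed with $\lambda=-1$ and with $H(s):=\int_0^sh$ in place of $F$. Let $M$ be the common value of $\frac12\|U\|_{L^2}^2$ on $\cS$, and put $\mathbf L_U:=-\Delta+1-h'(U)$.

The next lemma replaces nondegeneracy of the ground state.

\begin{lemma}\label{family}
There are $K>0$ and a radial $Z^0\in C_0^\infty(B(0,1))$ with the following property. Put $Z:=(Z^0,x_1Z^0,\dots,x_NZ^0)$. For every $\eps>0$ there are $\tau_-<\tau_+$, positive radial functions $U_\tau\in H^2\cap W^{2,p}$ and numbers $\gamma(\tau)$, $a(\tau)$, all of class $C^1$ in $\tau$ near $[\tau_-,\tau_+]$, such that:
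\begin{enumerate}
\item[(i)] $-\Delta U_\tau+U_\tau-h(U_\tau)=\gamma(\tau)Z^0$, $\int U_\tau Z^0=\tau$, and $\gamma(\tau_-)<0<\gamma(\tau_+)$;
\item[(ii)] if $\phi\in H^2$, $c\in\R^{N+1}$, $\mathbf L_{U_\tau}\phi=c\cdot Z$ and $\int\phi Z=0$, then $\phi=0$ and $c=0$; moreover $\int x_1Z^0\partial_1U_\tau<0$;
\item[(iii)] $U_\tau-e^{a(\tau)}G$ and its derivatives up to order two are $O(e^{-(1+\alpha/2)|x|})$ at infinity, uniformly in $\tau$, and $|a(\tau)|\leq K/2$;
\item[(iv)] $|\frac12\|U_\tau\|_{L^2}^2-M|\leq\eps M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\in\cS$. By \eqref{constr}, the quadratic form of $\mathbf L_U$ is nonnegative on the hyperplane $\ker\cP'(U)$. The kernel of $\mathbf L_U$ contains the sign-changing function $\partial_1U$, so its lowest eigenvalue is negative. Points have zero capacity for $N\geq2$. Hence there is a radial $\chi\in C_0^\infty(\R^N\setminus\{0\})$ with $\la\mathbf L_U\chi,\chi\ra<0$, and necessarily $\cP'(U)\chi\neq0$.

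By compactness there is $r_0\in(0,1)$ such that, for every $U\in\cS$, we may take $\chi=0$ on $B(0,r_0)$, and no nontrivial radial element of $\ker\mathbf L_U$ has a zero in this ball. Choose a radial $Z^0\in C_0^\infty(B(0,r_0))$ with $Z^0\geq0$ and $Z^0\not\equiv0$.

We first check (ii) for $U\in\cS$. The inequality follows from $U'<0$. The system splits into a radial part and a part with zero spherical means. On the latter space $\ker\mathbf L_U$ is spanned by the $\partial_kU$. Indeed, $-U'>0$ is the ground state in the sector of spherical harmonics of degree one, and the higher sectors are strictly positive. Testing with $\partial_kU$ shows that this part of $(\phi,c)$ vanishes. Now let $\phi$ be radial, with $\mathbf L_U\phi=c^0Z^0$ and $\int\phi Z^0=0$. If $c^0\neq0$, then for small $t>0$ the form is negative definite on the plane spanned by $\chi$ and $\phi-tc^0Z^0$, which is impossible. So $c^0=0$, and $\phi=0$ by the choice of $r_0$.

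By the implicit function theorem, the radial solutions $(u,\gamma)$ of $-\Delta u+u-h(u)=\gamma Z^0$ near $\cS\times\{0\}$ form a one-dimensional $C^1$ manifold with local coordinate $\tau=\int uZ^0$. A component of the compact set $\cS$ is therefore of the form $\{U_\tau\mid\tau_1\leq\tau\leq\tau_2\}$, possibly with $\tau_1=\tau_2$, and the curve $U_\tau$ extends beyond both ends. Near $[\tau_1,\tau_2]$ properties (ii) and (iv) persist, and $U_\tau>0$ by the maximum principle. Also $\frac d{d\tau}I(U_\tau)=\gamma(\tau)$.

Take $U=U_{\tau_2}$ and the corresponding $\chi$. For $\tau$ near $\tau_2$ there is a small $t$ with $\cP(U_\tau+t\chi)=\cP(U)$. We have $I'(U_\tau)\chi=0$, and near $U$ the functional $I$ is concave in the direction $\chi$. So \eqref{constr} gives
$$I(U_\tau)\geq I(U_\tau+t\chi)\geq I(U).$$
If $I(U_\tau)$ were constant on an interval $[\tau_2,\tau_2+\eta]$, the component would be larger. Hence there is $\tau_+>\tau_2$, arbitrarily close to $\tau_2$, with $\gamma(\tau_+)>0$. We find $\tau_-<\tau_1$ in the same way.

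Finally, $U_\tau$ and $\partial_\tau U_\tau$ are $O(e^{-\theta|x|})$ for every $\theta<1$, by comparison. Variation of constants in the radial equation gives (iii), with $e^{a(\tau)}=\int e^{x_1}(h(U_\tau)+\gamma(\tau)Z^0)$. This coefficient is positive, because $U_\tau>0$ and a radial solution which is $o(G)$ vanishes near infinity. It is of class $C^1$ in $\tau$.
\end{proof}

\subsection{Reduction with arbitrarily many solitons}
Fix a family as in Lemma \ref{family} and a number $\theta\in(0,1)$. Consider finitely many points $y_j\in\R^N$, signs $\sigma_j$ and parameters $\tau_j$ in a small neighborhood of $[\tau_-,\tau_+]$. Put
\begin{gather*}
U_j:=U_{\tau_j}(\cdot-y_j),\qquad Z_j:=Z(\cdot-y_j),\qquad S:=\sum_j\sigma_jU_j,\qquad d(x):=\min_j|x-y_j|,\\
\ell_y:=\min_{i\neq j}|y_i-y_j|,\qquad R_y:=\min_j|y_j|,\qquad \|\phi\|_{(k)}:=\sup_xe^{\theta d(x)}\|\phi\|_{W^{k,p}(B(x,1))}.
\end{gather*}
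The following reduction is of a standard type (compare \cite{MPW,AMPW}). Its constants do not depend on the number of points.

\begin{proposition}\label{red}
If $\ell_y$ and $R_y$ are large enough, the system
\begin{equation}\label{aux}
-\Delta u+u+Vu-h(u)=\sum_jc_j\cdot Z_j,\qquad \int uZ_j=(\sigma_j\tau_j,0,\dots,0)
\end{equation}
has a locally unique solution $(u,c)$ with
\begin{equation}\label{est}
\|u-S\|_{(2)}+\max_j|c_j-(\sigma_j\gamma(\tau_j),0,\dots,0)|\leq Ce^{-\theta\alpha\ell_y/2}+\eta(R_y),
\end{equation}
where $\eta(R)\to0$ as $R\to\infty$. The function $\cE(y,\tau):=I(u)+\frac12\int Vu^2$ is of class $C^2$, and
\begin{equation}\label{grad}
\partial_{\tau_j}\cE=\sigma_jc_j^0,\qquad \nabla_{y_j}\cE=-\int(c_j\cdot Z_j)\nabla u.
\end{equation}
At a critical point of $\cE$ the function $u$ solves \eqref{norm}. For every Killing field $X$,
\begin{equation}\label{noether}
\sum_jX(y_j)\cdot\nabla_{y_j}\cE=\int X\cdot\kk(u).
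\end{equation}
\end{proposition}

\begin{proof}
Consider the linear problem
$$(-\Delta+1+V-h'(S))\phi=q+\sum_jc_j\cdot Z_j,\qquad\int\phi Z_j=b_j.$$
We claim that $\|\phi\|_{(2)}+\max|c_j|\leq C(\|q\|_{(0)}+\max|b_j|)$. Otherwise there is a sequence of problems with $\ell_y,R_y\to\infty$ in which the left side equals $1$ and the data tend to $0$. By local elliptic estimates we can choose points $x_*$ such that either $e^{\theta d(x_*)}|\phi(x_*)|$ stays away from $0$, or $x_*=y_j$ and $|c_j|$ stays away from $0$.

The functions $e^{\theta d(x_*)}\phi(\cdot+x_*)$ are bounded by $Ce^{\theta|x|}$. Along a subsequence, and up to a translation, we obtain a nontrivial solution of one of the problems
$$(-\Delta+1)\phi=0;\qquad(-\Delta+1+V)\phi=0;\qquad \mathbf L_{U_\tau}\phi=c\cdot Z,\ \ \int\phi Z=0.$$
Take $\theta'\in(\theta,1)$. Outside a large ball compare $\pm\phi$ with $Ce^{-\theta'|x|}+t\int_{S^{N-1}}e^{\theta'x\cdot\omega}d\omega$, and let $t\to0^+$. This shows that $\phi\in H^2$. But none of the three problems has a nontrivial solution in $H^2$, and the claim follows.

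The operator $-\Delta+1$ is an isomorphism between the weighted spaces, and multiplication by $V-h'(S)$ is compact. By the Fredholm alternative the linear problem is uniquely solvable.

Let $d_2(x)\geq\max\{d(x),\ell_y-d(x)\}$ be the distance from $x$ to the second nearest point. Since the points are separated and $|h'(s)|\leq C|s|^\alpha$ for bounded $s$,
$$\Big|h(S)-\sum_j\sigma_jh(U_j)\Big|\leq Ce^{-\theta(\alpha d+d_2)}\leq Ce^{-\theta\alpha\ell_y/2}e^{-\theta d}.$$
Moreover $\|VS\|_{(0)}\to0$ uniformly as $R_y\to\infty$, and $S$ satisfies the constraints in \eqref{aux} up to $O(e^{-\theta\ell_y})$. On the ball $\|\phi\|_{(2)}\leq t\leq 1$ the map $\phi\mapsto h(S+\phi)-h(S)-h'(S)\phi$ has Lipschitz constant $O(t^\alpha)$. The contraction principle gives $(u,c)$ and \eqref{est}. By the implicit function theorem $(u,c)$ is of class $C^1$ in $(y,\tau)$.

Any derivative $\partial\cE$ equals $\sum_jc_j\cdot\int Z_j\,\partial u$. Differentiating the constraints we obtain \eqref{grad}, and hence $\cE\in C^2$. At a critical point $c_j^0=0$. The other components of $c_j$ then vanish by \eqref{est} and the inequality in Lemma \ref{family}(ii).

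Let $X(x)=Bx+a$. The function $B(x-y_j)\cdot\nabla(c_j\cdot Z_j)$ is a combination of the last $N$ components of $Z_j$, so it is orthogonal to $u$. Thus $X(y_j)\cdot\nabla_{y_j}\cE=-\int(c_j\cdot Z_j)X\cdot\nabla u$. Sum over $j$ and use \eqref{div}. Since $T(u)$ is symmetric, $\int X\cdot\dv T(u)=0$, and \eqref{noether} follows.
\end{proof}

\subsection{Stiff frames}
A \emph{frame} is a finite connected graph embedded in $\R^N$ with straight edges, not contained in a hyperplane, in which adjacent edges meet at angles of at least $5\pi/12$. Let $P^0=(P_v^0)$ be the array of its vertices. Orient the edges, and for an array $\xi=(\xi_v)$ and an edge $e=(v,w)$ put $\xi_e:=\xi_w-\xi_v$. The arrays $(X(P^0_v))$, with $X$ a Killing field, are the \emph{trivial motions}.

Let $K$ be as in Lemma \ref{family}. A \emph{law} is a family $\varpi=(\varpi_e)$ of probability measures on $[-K,K]$. We give the set of laws the weak topology. Given a law, signs $\varsigma_e$ and numbers $\nu_e>0$, define $r_e$, $\psi_e$ and the energy $\cF_\varpi$ by
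$$r_e(s):=\int r(s+a)\,d\varpi_e(a),\qquad \psi_e'(\nu_er_e(s))=e^{-s},\qquad \cF_\varpi(P):=\sum_e\varsigma_e\psi_e(|P_e|).$$
Thus $r_e(s)$ is the mean spacing in a chain of solitons which transmits the force $e^{-s}$. The law records the unknown amplitudes of their tails. If $s_e$ is defined by $|P_e|=\nu_er_e(s_e)$, then
\begin{equation}\label{hess}
D^2\cF_\varpi(P)[\xi,\xi]=\sum_e\frac{\varsigma_ee^{-s_e}}{\nu_e}\bigg(\frac{|\xi_e^\perp|^2}{r_e(s_e)}-\frac{|\xi_e^\parallel|^2}{r_e'(s_e)}\bigg),
\end{equation}
where $\xi_e^\parallel$ and $\xi_e^\perp$ are the components of $\xi_e$ along and across $P_e$.

\begin{definition}\label{stiff}
Let $0<\eps<1/2$. A frame is \emph{$\eps$-stiff} if there are signs $\varsigma_e$, a linear complement $Y\ni P^0$ of the trivial motions, and a constant $C$, with the following property. For every large $\ell$ there are numbers $\nu_e$ with $\big||P_e^0|/\nu_e-\ell\big|\leq C\log\ell$ and a continuous map $\varpi\mapsto P(\varpi)\in Y$ such that:
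\begin{enumerate}
\item[(S1)] $P(\varpi)$ is a critical point of $\cF_\varpi|_Y$;
\item[(S2)] $|P(\varpi)-\Lambda P^0|\leq C\ell^{-1}\log\ell$ for some $\Lambda=\Lambda(\varpi)\in[1-\eps,1+\eps]$;
\item[(S3)] the Hessian of $\cF_\varpi|_Y$ at $P(\varpi)$ has an inverse of norm at most $\ell^Ce^{\Lambda\ell}$.
\end{enumerate}
\end{definition}

This property is invariant under dilations of the frame. By (S2) and \eqref{r}, within distance $1/\ell$ of $P(\varpi)$ we have, with a larger $C$,
\begin{equation}\label{bounds}
s_e=\Lambda\ell+O(\log\ell),\qquad |D^k\cF_\varpi|\leq\ell^Ce^{-\Lambda\ell}\quad(k=1,2,3).
\end{equation}

We now describe the basic frame. Call the points $N^{-1/2}(\pm1,\dots,\pm1)$ \emph{corners}. Join adjacent corners by arcs of great circles, of length $\Theta=\arccos(1-2/N)$. Divide every arc into an odd number $n_0$ of equal parts, and replace the parts by their chords. Call the resulting graph $\Gamma'$. Let $\Gamma_0$ consist of $\Gamma'$, its dilate $2\Gamma'$, and the spokes $[x,2x]$ at all vertices $x$ of $\Gamma'$. At a corner, the unit tangents of the $N$ arcs are the vertices of a regular simplex centered at $0$. So $\Gamma_0$ is a frame for large $n_0$.

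\begin{lemma}\label{base}
Given $\eps$, the frame $\Gamma_0$ is $\eps$-stiff for large $n_0$.
\end{lemma}

\begin{proof}
Put $\vartheta:=\Theta/n_0$ and $\beta:=\sin(\vartheta/2)$. Let $t_e:=1$ on $\Gamma'$, $t_e:=-1$ on $2\Gamma'$, and $t_e:=\beta\deg x$ on the spoke at $x$, the degree being taken in $\Gamma'$. Put $w_e:=t_e/|P_e^0|$ and $\varsigma_e:=\operatorname{sign}t_e$. Let $Y$ be the orthogonal complement of the trivial motions.

\emph{Step 1.} Call $(q_e)$ a \emph{self-stress} if $\sum_eq_eP_e^0\cdot\xi_e=0$ for all $\xi$. The tangential balance at the vertices holds exactly when $q$ is constant on $\Gamma'$ and constant on $2\Gamma'$. The radial balance at both ends of the spokes then shows that the self-stresses are exactly the multiples of $w$.

\emph{Step 2.} Call $\xi$ a \emph{flex} if $P_e^0\cdot\xi_e=0$ for all $e$. We claim that the null space of the form $\Omega(\xi):=\sum_ew_e|\xi_e|^2$, restricted to the flexes, consists of trivial motions.

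Write $\xi(x)=\eta(x)+\chi(x)$ and $\xi(2x)=\eta(x)+2\chi(x)$ for the vertices $x$ of $\Gamma'$. Then $\xi$ is a flex if and only if $\eta$ and $\chi$ are flexes of $\Gamma'$ and $\chi(x)\cdot x=0$ for all $x$. Moreover
$$2\beta\,\Omega(\xi)=\frac12\sum_{e\subset\Gamma'}|\eta_e|^2-\mathcal K(\chi),\qquad
\mathcal K(\chi):=\sum_{(x,x')\subset\Gamma'}\Big(\cos\vartheta\,(|\chi(x)|^2+|\chi(x')|^2)-2\chi(x)\cdot\chi(x')\Big).$$
The first sum vanishes only for constant $\eta$. It suffices to show that $\mathcal K(\chi)\geq0$ for the admissible $\chi$, with equality only if $\chi(x)=Bx$ with $B$ skew-symmetric.

Fix the values of $\chi$ at the corners. Since $\Theta<\pi$, the contribution of an arc to $\mathcal K$ has the unique minimizer
$$\chi_k=\frac{\sin(\Theta-k\vartheta)\,\chi_0+\sin(k\vartheta)\,\chi_{n_0}}{\sin\Theta},\qquad0\leq k\leq n_0.$$
Evaluating at these minimizers gives
\begin{equation}\label{cube}
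\mathcal K(\chi)\geq\frac{\sin\vartheta}{\sin\Theta}\Big(\sum_{\text{edges of the cube}}|\chi(x)-\chi(x')|^2-2\sum_{\text{corners}}|\chi(x)|^2\Big).
\end{equation}
The flex conditions say that the component of $\chi$ tangent to an arc is constant along it. Hence, on the corners, the $k$-th coordinate $\chi^k$ does not depend on $x_k$. Multiplying $\sum_kx_k\chi^k=0$ by $x_i$ and summing over the corners, we see that $\chi^i$ has mean zero there.

The Laplacian of the cube graph has eigenvalues $0,2,4,\dots$, and the eigenvalue $2$ belongs to the linear functions. So the right side of \eqref{cube} is nonnegative. If $\mathcal K(\chi)=0$, then $\chi(x)=Bx$ on the corners, and hence at all vertices. Here $B_{kk}=0$ and $x\cdot Bx=0$ on the corners, so $B$ is skew-symmetric.

\emph{Step 3.} Put $\nu_e:=|P_e^0|/(\ell-\log|t_e|)$. We look for $P$ and $s_e$ in the form
$$P=\Lambda\Big(P^0+\frac\xi\ell\Big),\qquad \varsigma_ee^{-s_e}=|G'(\Lambda\ell)|\Big(w_e+\frac{q_e}\ell\Big)\Big|P_e^0+\frac{\xi_e}\ell\Big|,\qquad\xi\in Y,\quad q\perp w.$$
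Let $\bar a_e$ be the mean of $\varpi_e$. By \eqref{r}, the equations $d\cF_\varpi|_Y=0$ and $|P_e|=\nu_er_e(s_e)$ become
\begin{align}
\sum_e(q_eP_e^0+w_e\xi_e)\cdot\xi_e'&=O(\ell^{-1})|\xi'|\qquad(\xi'\in Y),\label{e1}\\
\frac{P_e^0\cdot\xi_e}{|P_e^0|^2}+\frac{\log|t_e|-\bar a_e}\Lambda-\log|t_e|&=O(\ell^{-1}).\label{e2}
\end{align}
The first equation has been multiplied by $\ell/|G'(\Lambda\ell)|$. The remainders are $O(\ell^{-1})$ in $C^1$, uniformly in $\varpi$, for bounded $(\xi,q)$ and $\Lambda\in[1/2,2]$.

Without the remainders this is a square affine system for $(\Lambda^{-1},\xi,q)$. Multiplying \eqref{e2} by $t_e|P_e^0|$ and summing eliminates $\xi$ and gives
$$\Lambda=1-\frac{\sum_et_e|P_e^0|\,\bar a_e}{\sum_et_e|P_e^0|\log|t_e|}.$$
Let $l$ be the length of $\Gamma'$. Then $\sum_e|t_e||P_e^0|=4l$, and the denominator is at most $l\log(N\beta)<0$. Thus $|\Lambda-1|\leq4K/|\log(N\beta)|<\eps/2$ for large $n_0$.

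For the homogeneous system, the same summation shows that the first unknown vanishes, so $\xi$ is a flex. Equation \eqref{e1} holds automatically for trivial motions $\xi'$, and hence it holds for all $\xi'$. Testing it with flexes and using Step 2, we get $\xi=0$. Step 1 then gives $q=0$.

So the affine system is invertible, uniformly in $\varpi$. For large $\ell$ the contraction principle yields a bounded solution of \eqref{e1}--\eqref{e2}, continuous in $\varpi$. This proves (S1) and (S2). Finally, solve the linearized system with an arbitrary right side in \eqref{e1} and zero in \eqref{e2}. This shows that the Hessian has an inverse of norm at most $C\ell/|G'(\Lambda\ell)|$, which gives (S3).
\end{proof}

\begin{lemma}\label{ext}
A frame obtained from an $\eps$-stiff frame by subdividing an edge, or by joining two vertices with a new edge, is $\eps$-stiff.
\end{lemma}

\begin{proof}
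Let $e$ be divided into $e'$ and $e''$. Keep its sign, split $\nu_e=\nu_{e'}+\nu_{e''}$ in the ratio of the lengths, and replace $Y$ by $Y\times\R^N$. A law on the new frame induces one on the old frame, with $\nu_e\varpi_e=\nu_{e'}\varpi_{e'}+\nu_{e''}\varpi_{e''}$. Given the old vertices, place the new one on the segment so that $|P_{e'}|=\nu_{e'}r_{e'}(s_e)$. This position is critical with respect to the new vertex, and the resulting function of the old vertices is the old energy, up to a constant.

This gives (S1), and (S2) holds since $r_{e'}(s_e)-r_e(s_e)=O(1)$. By \eqref{hess} and \eqref{bounds}, the Hessian with respect to the new vertex has an inverse of norm at most $\ell^Ce^{\Lambda\ell}$. Its Schur complement is the old Hessian, and (S3) follows.

For a new edge $e$ take $\varsigma_e=1$ and $\nu_e=|P_e^0|/(\ell+A\log\ell)$, where $A$ is a large constant. By (S2), within distance $1/\ell$ of $P(\varpi)$ the first three derivatives of the new term are bounded by $\ell^{C-A/2}e^{-\Lambda\ell}$ for large $\ell$. Here $C$ does not depend on $A$. By (S3), \eqref{bounds} and the contraction principle, for large $A$ the critical point persists and depends continuously on $\varpi$. It moves by at most $1/\ell$, and the bound in (S3) at most doubles.
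\end{proof}

\begin{proposition}\label{design}
Let $\mu=\sum_i\mu_i\delta_{x_i}$ be a finitely supported probability measure on $\R^N\setminus\{0\}$. There is $d_0>0$ such that for every $\eps\in(0,1/2)$ there is an $\eps$-stiff frame which does not meet $B(0,d_0)$ and has, for each $i$, at least the fraction $(1-\eps)\mu_i$ of its length in $B(x_i,\eps)$.
\end{proposition}

\begin{proof}
Rotate the coordinates so that $x_i=(x_i',h_i)\in\R^{N-1}\times\R$ with distinct nonzero heights $h_i$. Put $d_0:=\frac12\min|h_i|$. Since $n_0$ is odd, in a thin slab around height $0$ the graph $\Gamma'$ consists of vertical segments over the vertices of a cube $\mathcal C\subset\R^{N-1}$ centered at $0$. The rest of $\Gamma_0$ in this slab lies over the vertices of $2\mathcal C$. Dilate $\Gamma_0$ so much that it misses $B(0,d_0)$, all $x_i$ lie inside the slab, and all $x_i'$ lie inside $\mathcal C$. Take $\eta<\min\{d_0,\eps/2\}$ such that the layers of heights $[h_i-\eta,h_i+\eta]$ are disjoint and lie in the slab.

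Fix $i$. The point $x_i'$ lies in the relative interior of a simplex spanned by vertices $v_0,\dots,v_k$ of $\mathcal C$, with $k\geq1$. Hence there are points $q_0=v_0$ and $q_j\in(q_{j-1},v_j)$ with $q_k=x_i'$. For $j=1,\dots,k$ in turn, add the two horizontal edges $[q_{j-1},v_j]\times\{h_i\pm\eta/j\}$, and then the vertical edge over $q_j$ which joins them. The edges already present are subdivided at the points of attachment. All new angles are right or straight. Since the $v_j$ are affinely independent, no other intersections occur.

Finally, join the last two horizontal edges by any number of further vertical edges lying in $B(x_i,\eps)$. If these numbers are large and in suitable proportions, the length is distributed as required. The frame is $\eps$-stiff by Lemmas \ref{base} and \ref{ext}.
\end{proof}

\subsection{A rigid body in the field of the potential}\label{body}
Assume \eqref{D}. Along some sequence $L_k\to\infty$, the functions $L_k^mV_\infty(L_k\,\cdot)$ converge in $C^2_{loc}(\R^N\setminus\{0\})$ to a function $W$. For all $x\neq0$ and $r>0$,
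$$|D^kW(x)|\leq C|x|^{-m-k}\quad(k\leq2),\qquad \max_{|x|=r}|W|\geq cr^{-m}.$$
Let $\sE_0$ be the compact group of rotations about the origin which preserve $W$.

\begin{lemma}\label{equil}
There is a finitely supported probability measure $\mu$ on $\R^N\setminus\{0\}$ such that $\sE_0$ is a nondegenerate critical manifold of $\Phi(g):=\int W(gx)\,d\mu(x)$.
\end{lemma}

\begin{proof}
Let $X=Bx+a$ and $X'=B'x+a'$ be Killing fields. We claim that
\begin{equation}\label{liou}
\text{if }XW\geq0\text{ or }X^2W=X'W,\text{ then }a=0\text{ and }XW=0.
\end{equation}
Along a sequence $t\to0$, the functions $t^mW(t\,\cdot)$ converge locally uniformly to some $W_0\not\equiv0$ with $|W_0|\leq C|x|^{-m}$. In the two cases we get $\partial_aW_0\geq0$ and $\partial_a^2W_0=0$ respectively. If $a\neq0$, then $W_0$ is monotone on every line parallel to $a$ which misses the origin. So it vanishes there, a contradiction. Thus $a=0$, and $XW$ has mean zero on spheres about the origin. This settles the first case. In the second case the same scaling now gives $\partial_{a'}W_0=0$, so $a'=0$. Then $\int(XW)^2=-\int W\,X'W=0$ on every such sphere. This proves \eqref{liou}.

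Let $\mathfrak n$ be a complement of the Lie algebra of $\sE_0$ in the space of Killing fields. For a finitely supported signed measure $\mu$ on $\R^N\setminus\{0\}$ define on $\mathfrak n$
$$l_\mu(X):=\int XW\,d\mu,\qquad q_\mu(X):=\int X^2W\,d\mu.$$
Among the measures with $l_\mu=0$, choose $\mu_0$ for which $q_{\mu_0}$ has maximal rank. Suppose that $X\neq0$ lies in the null space of $q_{\mu_0}$. Then $q_\mu(X)=0$ whenever $l_\mu=0$, since otherwise $q_{\mu_0+t\mu}$ would have larger rank for small $t\neq0$. By linear algebra $X^2W=X'W$ for some $X'\in\mathfrak n$, which contradicts \eqref{liou}. So $q_{\mu_0}$ is nondegenerate.

By \eqref{liou}, the functionals $l_{\delta_x}$ lie in no closed half-space through $0$. Hence they generate $\mathfrak n^*$ as a convex cone, and there is $\mu_+\geq|\mu_0|$ with $l_{\mu_+}=0$. For large $t$ the measure $\mu=\mu_0+t\mu_+$ is positive, $l_\mu=0$, and $q_\mu$ is nondegenerate, because its determinant is a nonzero polynomial in $t$. Normalize $\mu$. Now $l_\mu$ and $q_\mu$ are the first two derivatives of $\Phi(\exp X)$ at $X=0$, and $\Phi$ is invariant under left multiplication by $\sE_0$. The lemma follows.
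\end{proof}

\section{Necessary conditions}

We return to \eqref{main} and assume only \eqref{V1}, \eqref{V2} and \eqref{f}. The threshold $\lambda_*$ enters through the following compactness property.

\begin{lemma}\label{tight}
Let $\Omega_n=\R^N$, or $\Omega_n=B(0,R_n)$ with $R_n\to\infty$. Let $0\neq u_n\in H_0^1(\Omega_n)$ solve the equation in \eqref{main} on $\Omega_n$ with parameters $\lambda_n\to\lambda$. Then $v_n:=u_n/\|u_n\|_{L^2}$ is bounded in $H^1$. If $v_n\rightharpoonup v$, then:
\begin{enumerate}
\item[(a)] $\A v=\lambda v$, provided that $\|u_n\|_{L^2}\to\infty$;
\item[(b)] $v_n\to v$ in $L^2$, provided that $\lambda<\lambda_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound follows by testing the equation with $u_n$. Since $|f(s)|\leq\eta|s|+C_\eta$ for every $\eta>0$, in case (a) we have $f(u_n)/\|u_n\|_{L^2}\to0$ in $L^2_{loc}$. This proves (a).

Let $\chi$ be a smooth function equal to $0$ on $B(0,1)$ and to $1$ outside $B(0,2)$. Test \eqref{div} with $X=\chi(x/R)x$. If $\Omega_n$ is a ball, the boundary term is $-\frac12R_n\int_{\partial\Omega_n}|\nabla u_n|^2\leq0$. So in both cases, for large $n$,
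$$\int T(u_n):DX\leq-\int X\cdot\kk(u_n).$$
For $|x|>2R$ the integrand on the left is $\operatorname{tr}T(u_n)\geq\frac N2(V_\infty+\lambda_*-\lambda_n)u_n^2$. Hence, by \eqref{V2},
$$(\lambda_*-\lambda_n)\int_{|x|>2R}v_n^2\leq C\int_{R<|x|<2R}(v_n^2+|\nabla v_n|^2)+o(1)\qquad(R\to\infty),$$
with $C$ and $o(1)$ uniform in $n$. For fixed large $R$, elliptic estimates show that $v_n\to v$ in $H^1$ of the annulus. Letting $n\to\infty$ and then $R\to\infty$, we see that no mass escapes to infinity. This proves (b).
\end{proof}

\begin{theorem}\label{nec}
If $\lambda_0\in\cB$ and $\lambda_0<\lambda_*$, then $\lambda_0$ is an eigenvalue of $\A$. If $\lambda>\lambda^*$, then \eqref{main} has only the zero solution.
\end{theorem}

\begin{proof}
The first assertion is immediate from Lemma \ref{tight}. Let $u$ solve \eqref{main} with $E:=\lambda-\lambda^*>0$. We first show that $u$ decays faster than any power.

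Fix $k\geq1$ and, for $t\in(0,1)$, put $\rho:=\la x\ra^k/(1+t\la x\ra^k)$, where $\la x\ra=(1+|x|^2)^{1/2}$. Let $X:=\rho x$ and $\varphi:=\dv X$. Uniformly in $t$ we have $DX\geq\rho\,\mathrm{Id}$, $|\varphi|\leq C\rho$ and $|\nabla\varphi|+|\nabla\rho|\leq C\rho/\la x\ra$. Testing \eqref{div} with $X$, and the equation with $\frac12\varphi u$, gives
$$\int\rho|\nabla u|^2\leq\int\Big(\varphi\big(\tfrac12f(u)u-F(u)-\tfrac12V_0u^2\big)-\tfrac12u\nabla\varphi\cdot\nabla u+X\cdot\kk(u)\Big).$$
Since $u\to0$ at infinity, the integrand on the right is $o(1)\rho(u^2+|\nabla u|^2)$ as $|x|\to\infty$. So for every $\eta>0$ the right side is at most $\eta\int\rho(u^2+|\nabla u|^2)+C_\eta$. Testing the equation with $\rho u$ gives the same bound for $E\int\rho u^2-\int\rho|\nabla u|^2$. For small $\eta$ these two inequalities bound $\int\rho u^2$ independently of $t$. Thus $\int\la x\ra^ku^2<\infty$ for all $k$, and $u$ decays faster than any power.

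Now $-\Delta u+(V_\infty+q)u=Eu$, where $q:=V_0+f'(0)-f(u)/u=o(|x|^{-1})$. By the Kato--Agmon--Simon theorem (\cite{Agmon}; see also \cite[Section XIII.13]{RS}), an $L^2$ solution of such an equation, with $E>0$ and $|V_\infty|+|x||\nabla V_\infty|\to0$, vanishes near infinity. Unique continuation holds for potentials in $L^p_{loc}$ with $p>N/2$ \cite{ABG,JK}. Hence $u=0$.
\end{proof}

\section{Sufficient conditions -- proof of Theorem \ref{T}}

\subsection{Eigenvalues below $\lambda_*$}

\begin{proposition}\label{eig}
Let $\lambda_0<\lambda_*$ be an eigenvalue of $\A$. For every large $\varrho$, problem \eqref{main} has a solution $(\lambda_\varrho,u_\varrho)$ with $\|u_\varrho\|_{L^2}=\varrho$, and $\lambda_\varrho\to\lambda_0$ as $\varrho\to\infty$.
\end{proposition}

\begin{proof}
Since $\lambda_0<0$, it is the $k$-th eigenvalue of $\A$ for some $k$, counted with multiplicity. Put
$$\mathcal Q(v):=\int(|\nabla v|^2+Vv^2),\qquad \mathcal I_\varrho(v):=\mathcal Q(v)-2\varrho^{-2}\int F(\varrho v).$$
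On $\{v\in H_0^1(B(0,R))\mid\|v\|_{L^2}=1\}$ the functional $\mathcal I_\varrho$ is even, bounded below, and satisfies the Palais--Smale condition. So the infimum $c(\varrho,R)$ of $\max\mathcal I_\varrho$ over compact symmetric sets of genus at least $k$ is a critical value \cite{Rab2}. If $v$ is a critical point at this level, then $\varrho v$ solves the equation on $B(0,R)$ with a parameter $\lambda(\varrho,R)$, and
\begin{equation}\label{mult}
\lambda(\varrho,R)=c(\varrho,R)+\varrho^{-2}\int\big(2F(\varrho v)-f(\varrho v)\varrho v\big).
\end{equation}

Let $\varrho_n,R_n\to\infty$. If $\|v_n\|_{L^2}=1$ and $v_n\rightharpoonup v$ in $H^1$, then $\varrho_n^{-2}F(\varrho_nv_n)\to0$ in $L^1_{loc}$. As $2F(s)\leq-\lambda_*s^2$, we get
\begin{equation}\label{lsc}
\liminf\mathcal I_{\varrho_n}(v_n)\geq\mathcal Q(v)+\lambda_*(1-\|v\|_{L^2}^2).
\end{equation}
Every set of genus at least $k$ contains a function orthogonal to the first $k-1$ eigenfunctions. Hence \eqref{lsc} gives $\liminf c(\varrho_n,R_n)\geq\lambda_0$. Approximating the first $k$ eigenfunctions by compactly supported functions gives the opposite bound. So $c(\varrho_n,R_n)\to\lambda_0$.

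Now let $v_n$ be the critical points. By \eqref{mult}, along a subsequence $\lambda(\varrho_n,R_n)\to\lambda$ and $v_n\rightharpoonup v$. Lemma \ref{tight}(a) and \eqref{lsc} give
$$\lambda_0\geq\lambda\|v\|_{L^2}^2+\lambda_*(1-\|v\|_{L^2}^2).$$
Since $\lambda_0<\lambda_*$, this forces $\lambda<\lambda_*$. By Lemma \ref{tight}(b), $v_n\to v$ in $L^2$, and then \eqref{mult} yields $\lambda=\lambda_0$.

We have shown that $\lambda(\varrho,R)\to\lambda_0$ as $\min\{\varrho,R\}\to\infty$. Fix a large $\varrho$ and let $R\to\infty$ along a suitable sequence. By Lemma \ref{tight}(b), the limit is a solution of \eqref{main} with norm $\varrho$.
\end{proof}

\subsection{The interval $(\lambda_*,\lambda^*)$}\label{window}

\begin{proposition}\label{many}
Let $V$ have power decay and let $\lambda\in(\lambda_*,\lambda^*)$ be regular. Then \eqref{main} has a sequence of solutions with this $\lambda$ which is bounded in $L^\infty$ and unbounded in $L^2$.
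\end{proposition}

\begin{proof}
We work with \eqref{norm} and apply Proposition \ref{conley} to the reduced energy.

\emph{Step 1: the order of choices.} Take $W$, $(L_k)$, $\mu$ and $\Phi$ from Subsection \ref{body}, and $d_0$ from Proposition \ref{design}. Choose a small compact neighborhood $D$ of $\sE_0$ such that $|g(0)|\leq d_0/4$ for $g\in D$. This determines $\eps_0$. Next fix a small $\eps$, depending only on these data; it is specified in Step 5. Take the family $U_\tau$ of Lemma \ref{family} and the frame $\Gamma$ of Proposition \ref{design} for this $\eps$.

Choose $\theta<1$ so that each of the numbers
\begin{equation}\label{expo}
1.1\,\theta,\qquad\theta(1+\alpha/2),\qquad\tfrac12(\theta+1+\alpha/2)
\end{equation}
exceeds $1+5\delta$ for some $\delta>0$. Then take $\ell$ large, and finally $L\in\{L_k\}$ large in terms of $\ell$. Below, the constants $C$ depend neither on $\ell$ nor on $L$, and $o(1)$ refers to this order of limits. Put $\rho:=e^{-\delta\ell}$.

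\emph{Step 2: configurations.} Let $\varsigma_e$, $\nu_e$ and $Y$ be as in Definition \ref{stiff}. Replace each edge $e$ by a chain of $n_e:=2\lfloor L\nu_e/2\rfloor$ \emph{bonds}. Let $n$ be the number of nodes of the resulting graph, so that $n\leq L$ and $n\to\infty$ with $L$. Since the $n_e$ are even, there are signs $\sigma_j$ with $\sigma_i\sigma_j=\varsigma_e$ for every bond $(i,j)$ of $e$.

Let $\cZ$ be the space of arrays $z\in(\R^N)^n$ whose restriction to the vertices of $\Gamma$ lies in $Y$. Write this restriction as $L\xi$, and put $z_b:=z_j-z_i$ for a bond $b=(i,j)$. Thus $\sum_{b\subset e}z_b=L\xi_e$. Since $Y$ contains no nonzero translation, $\|z\|:=\max_b|z_b|$ and $\|z\|_1:=\sum_b|z_b|$ are norms, and
\begin{equation}\label{norms}
|\xi|\leq C\|z\|,\qquad\max_j|z_j|\leq C\|z\|_1.
\end{equation}

For $\tau$ near $Q=[\tau_-,\tau_+]^n$ and $b=(i,j)$ put $a_b:=a(\tau_i)+a(\tau_j)$. Let $\varpi_e$ be the empirical distribution of the numbers $a_b$, $b\subset e$. This law determines $P=P(\varpi)$, $\Lambda$, $s_e$ and $\omega_e:=P_e/|P_e|$. By (S3) and the implicit function theorem, $P$ is of class $C^1$ in $\tau$. Let $\zeta(\tau)\in\cZ$ have the vertices $LP$ and the bonds
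$$\zeta_b(\tau):=\frac{L\nu_e}{n_e}\,r(s_e+a_b)\,\omega_e,\qquad b\subset e.$$
Note that $L\nu_e/n_e\to1$ as $L\to\infty$.

Define $\cN$ as in Proposition \ref{conley}. To $(\zeta,\tau,g)\in\cN$ associate the points $y_j:=L\,g(\zeta_j/L)$, and write $\bar\ell:=\Lambda\ell$. Every bond has length $\bar\ell+O(\log\ell)$, and its direction is within $o(1)$ of that of the corresponding edge of $g(\Lambda\Gamma)$. Using the angle condition and $2\sin(5\pi/24)>1.2$, we obtain the following facts, uniformly on $\cN$.
\begin{itemize}
\item Nodes not joined by a bond are at distance at least $1.2\,\bar\ell$.
\item Any two nodes are joined by a path of bonds of total length at most $C|y_i-y_j|$.
\item The empirical measure of the points $y_j/L$ is weakly within $o(1)$ of the normalized length measure of $g(\Lambda\Gamma)$, and $d_0/8\leq|y_j|/L\leq C$.
\end{itemize}
So Proposition \ref{red} applies and defines a $C^2$ function $\cE(\zeta,\tau,g)$ near $\cN$. For large $L$ the term $\eta(R_y)$ in \eqref{est} may be absorbed in the first term.

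\emph{Step 3: the forces.} Put
$$\cE_0(y,\tau):=-\sum_{b=(i,j)}\sigma_i\sigma_je^{a_b}G(y_j-y_i).$$
Let $\mathcal C_j$ be the Voronoi cell of $y_j$. We claim that for every variation $\dot y$,
\begin{equation}\label{force}
\Big|d_y\cE[\dot y]-d_y\cE_0[\dot y]-\sum_j\dot y_j\cdot\int_{\mathcal C_j}\kk(u)\Big|\leq e^{-\bar\ell}\rho^2\sum_b|\dot y_b|.
\end{equation}
Only differences of the $\dot y_j$ occur on the right. For this reason errors do not accumulate along long chains.

Let $\mathbf t_{ji}=-\mathbf t_{ij}$ be the flux of $T(u)$ from $\mathcal C_j$ to $\mathcal C_i$ through their common face, if there is one. By \eqref{div} and \eqref{grad},
$$\nabla_{y_j}\cE=-\sum_i\mathbf t_{ji}+\int_{\mathcal C_j}\kk(u).$$
The face lies in the hyperplane $\Pi$ bisecting $[y_i,y_j]$, and on the face $d(x)=|x-y_j|$. By \eqref{est} and the trace theorem, its part in $B(x,1)$ contributes at most $Ce^{-2\theta d(x)}$ to the flux. Hence
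$$|\mathbf t_{ji}|\leq C|y_i-y_j|^Ne^{-\theta|y_i-y_j|}.$$
For a pair which is not a bond, bound $|\dot y_i-\dot y_j|$ by the sum of $|\dot y_b|$ along the path from Step 2. A given bond is used by at most $Ct^{2N}$ pairs with $|y_i-y_j|\leq t$. So all these pairs together contribute at most $\ell^Ce^{-1.2\theta\bar\ell}\sum_b|\dot y_b|$.

Now let $b=(i,j)$ be a bond. Put $v_k:=\sigma_ke^{a(\tau_k)}G(\cdot-y_k)$, $v:=v_i+v_j$ and
$$T_0(v):=\tfrac12(|\nabla v|^2+v^2)\mathrm{Id}-\nabla v\otimes\nabla v.$$
Each of $T_0(v_i)$ and $T_0(v_j)$ is divergence free on one side of $\Pi$, so it has zero flux through $\Pi$. On the side of $y_j$, the mixed term has divergence $\sigma_je^{a(\tau_j)}\delta_{y_j}\nabla v_i$. Thus the flux of $T_0(v)$ through $\Pi$ equals $\sigma_i\sigma_je^{a_b}\nabla G(y_j-y_i)$. This is the value of $\mathbf t_{ji}$ predicted by $\cE_0$.

To compare the two fluxes, consider the disc $\Pi\cap B(y_j,0.55\bar\ell)$, whose radius is at most $0.24\bar\ell$. Every third node is at distance at least $(\sqrt3/2-o(1))\bar\ell$ from its center, and so at least $0.6\bar\ell$ from the disc. In particular the disc lies in the face. Outside the disc both fluxes are at most $\ell^Ce^{-1.1\theta\bar\ell}$. On unit balls centered on the disc, the $W^{2,p}$ norms of $u$ and $v$ are at most $\ell^Ce^{-\theta\bar\ell/2}$. By \eqref{est} and Lemma \ref{family}(iii), the norm of $u-v$ there is at most
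$$\ell^C\big(e^{-\theta(1+\alpha)\bar\ell/2}+e^{-(1+\alpha/2)\bar\ell/2}+e^{-0.6\theta\bar\ell}\big).$$
Also $|H(u)|\leq C|u|^{2+\alpha}$, and $V_\infty\to0$ uniformly on the discs as $L\to\infty$. By \eqref{expo}, the two fluxes differ by at most $\ell^Ce^{-(1+5\delta)\bar\ell}$. Since $\bar\ell\geq\ell/2$, this proves \eqref{force}.

\emph{Step 4: condition} (a). By \eqref{D} and \eqref{est}, $\int|\kk(u)|\leq CnL^{-m-1}\leq CL^{-m}$. The singularities of $V$ do not matter here, because $u$ is exponentially small in $L$ near them. By \eqref{norms}, for a variation $z'\in\cZ$ the terms with $\kk(u)$ in \eqref{force} are at most $CL^{-m}\|z'\|_1$.

The function $\cE_0$ does not depend on $g$. At the bond vector $r(s_e+a_b)\omega_e$, the corresponding term of $\cE_0$ has gradient $\varsigma_ee^{-s_e}\omega_e$ and Hessian
$$M_b=\varsigma_ee^{-s_e}\bigg(\frac{\mathrm{Id}-\omega_e\otimes\omega_e}{r(s_e+a_b)}-\frac{\omega_e\otimes\omega_e}{r'(s_e+a_b)}\bigg).$$
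Applied to $z'\in\cZ$, these gradients add up to $L\,d\cF_\varpi(P)[\xi']=0$. Put $\cH(z,z'):=\sum_bz_b\cdot M_bz_b'$. Taylor's formula and \eqref{force} give, for large $L$ and $\zeta=\zeta(\tau)+z$ with $\|z\|\leq\rho$,
\begin{equation}\label{taylor}
|d_\zeta\cE[z']-\cH(z,z')|\leq\ell^Ce^{-\bar\ell}\rho^2\|z'\|_1.
\end{equation}

We now decompose $\cH$. For $\xi\in Y$ let $\mathbf E\xi\in\cZ$ have the vertices $L\xi$ and the bonds
$$(\mathbf E\xi)_b:=M_b^{-1}\Big(\sum_{b'\subset e}M_{b'}^{-1}\Big)^{-1}L\xi_e,\qquad b\subset e.$$
Then $\|\mathbf E\xi\|\leq C\ell|\xi|$ and $\|\mathbf E\xi\|_1\leq CL|\xi|$. Let $\cZ_e^\parallel$ and $\cZ_e^\perp$ consist of the displacements of the interior nodes of $e$ which are parallel and perpendicular to $\omega_e$, respectively. The decomposition
$$\cZ=\mathbf EY\oplus\bigoplus_e(\cZ_e^\parallel\oplus\cZ_e^\perp)$$
is $\cH$-orthogonal, and by \eqref{norms} its projections have norm at most $\ell^C$. Write $\cH(\mathbf E\xi,\mathbf E\xi')=L\,\xi\cdot\mathbf H\xi'$. By \eqref{hess}, $\mathbf H$ differs from the Hessian in (S3) by a term which tends to $0$ uniformly as $L\to\infty$. On each of the other summands $\cH$ is definite, of the form $\pm\sum_bm_b|z_b|^2$ with $m_b\geq\ell^{-C}e^{-\bar\ell}$.

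Define $\la\cdot,\cdot\ra_\tau$ by declaring the summands orthogonal, and by taking $L\,\xi\cdot|\mathbf H|\xi'$ on the first and $\sum_bm_bz_b\cdot z_b'$ on the others. Then $\cH(z,z')=\la J_\tau z,z'\ra_\tau$ for an involution $J_\tau$ with $\|J_\tau\|\leq\ell^C$. Both objects are of class $C^1$ in $\tau$. We claim that
\begin{equation}\label{dual}
\|z\|\leq\ell^Ce^{\bar\ell}\|z\|_*,\qquad\text{where }\|z\|_*:=\sup\{\la z,z'\ra_\tau\mid\|z'\|_1\leq1\}.
\end{equation}
For the component of $z$ in $\mathbf EY$, test with $\mathbf E\xi'$ and use (S3). For a component $\tilde z$ in $\cZ_e^\parallel$ or $\cZ_e^\perp$, test with elements having two opposite nonzero bonds. This gives $|m_b\tilde z_b-m_{b'}\tilde z_{b'}|\leq2\|z\|_*$. Since $\sum_b\tilde z_b=0$, the origin lies in the convex hull of the vectors $m_b\tilde z_b$. Hence $|m_b\tilde z_b|\leq2\|z\|_*$, which proves \eqref{dual}.

By \eqref{taylor} and \eqref{dual}, $(1+\|J_\tau\|)\|\nabla_\zeta\cE-J_\tau z\|\leq\ell^C\rho^2<\rho$. This is (a).

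\emph{Step 5: conditions} (b) \emph{and} (c). By \eqref{grad} and \eqref{est}, $\partial_{\tau_j}\cE=\gamma(\tau_j)+o(1)$. So (b) follows from Lemma \ref{family}(i).

Let $X$ be a Killing field of unit norm. By \eqref{noether}, the derivative of $\cE$ along $t\mapsto\exp(tX)g$ is exactly $\int LX(x/L)\cdot\kk(u)$. The region $\{d>\sqrt L\}$ contributes $O(e^{-c\sqrt L})$. On the rest of each cell use \eqref{est}, \eqref{D} and the definition of $W$. With $\kappa:=L^m/(Mn)$ we obtain
$$\kappa\,\frac d{dt}\Big|_{t=0}\cE(\zeta,\tau,\exp(tX)g)=\frac1n\sum_j\frac{\|U_{\tau_j}\|_{L^2}^2}{2M}\,(XW)(y_j/L)+o(1).$$
The function $XW$ is bounded and Lipschitz on $\{|x|\geq d_0/8\}$. Use Lemma \ref{family}(iv), Step 2, Proposition \ref{design} and $|\Lambda-1|\leq\eps$. They show that the right side differs from $\int(XW)(gx)\,d\mu(x)$ by at most $C_0\eps+o(1)$, where $C_0$ depends only on $W$, $\mu$ and $d_0$. The last integral is the corresponding derivative of $\Phi$. So (c) holds if in Step 1 we take $\eps$ so small that $C_0\eps<\eps_0/2$ and the balls $B(x_i,\eps)$ are disjoint.

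\emph{Step 6: conclusion.} By Proposition \ref{conley}, $\cE$ has a critical point in $\cN$. The vertices of $\zeta/L$ are close to $\Lambda P^0$, and $Y$ is a complement of the trivial motions. Hence $(\zeta,g)\mapsto y$ is a submersion, and $(y,\tau)$ is a critical point of $\cE(y,\tau)$. By Proposition \ref{red}, $u$ solves \eqref{norm}. By \eqref{est}, $\|u\|_{L^\infty}\leq C$ and $\|u\|_{L^2}^2\geq n/C$. Keeping $\ell$ fixed and letting $L=L_k\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Part (i) follows from Theorem \ref{nec} and Proposition \ref{eig}, and part (iii) from Theorem \ref{nec}. By Lemma \ref{mass} and Proposition \ref{many}, the set $\cB$ contains all but countably many points of $(\lambda_*,\lambda^*)$. Since $\cB$ is closed, we obtain (ii) and \eqref{formula}.
\end{proof}

\end{document}
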